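\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\HN}{\#\mathrm{HN}}
\newcommand{\pb}[1]{\textup{\textsc{#1}}}
\newcommand{\cl}[1]{\mathsf{#1}}

\begin{document}

\title{The complexity of intersection multiplicities,\\
Milnor numbers and Tjurina numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of the basic local multiplicities of complex
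algebraic geometry, both for machines over $\C$ and for Turing machines. They
fall into two groups. The multiplicity of a point on an arbitrary variety,
intersection multiplicities and Milnor numbers are polynomial time equivalent
to counting the solutions of a polynomial system. This answers a question of
B\"urgisser and Cucker from 2003. Local dimension and approximate polynomial
satisfiability also reduce to counting, which sharpens the recent counting
hierarchy bounds for them in characteristic zero. In contrast, the Tjurina
number of a cubic polynomial is complete for parallel polynomial time over
$\C$, and for polynomial space in the Turing model. The same holds for the
length of an isolated root of $n+1$ equations in $n$ variables.
\end{abstract}

\section{Introduction}

Two questions lead to this work. The first comes from the counting theory of
B\"urgisser and Cucker \cite{BC06}. They compare geometric invariants with the
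problem $\HN$ of counting the complex solutions of a polynomial system, which
is complete for the class $\#\cl{P}_\C$. The degree and the Euler
characteristic of a variety are equivalent to $\HN$ \cite{BC06,BCL05}. For
local invariants the question was left open. Problem~5 of
\cite[\S10 of the arXiv version]{BC06} asks for the complexity of computing
the multiplicity of a point on a variety, and of computing intersection
multiplicities.

The second question is how hard it is to decide whether a point lies in the
closure of the image of a polynomial map. This is approximate polynomial
satisfiability (APS) \cite{GSS19}, and it includes deciding the border rank of
a tensor. In \cite{AHPS26} it is asked whether APS reduces to the exact
solvability of polynomial systems. We obtain a reduction to the counting
version.

The two questions share a difficulty. A multiplicity counts the solutions of a
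perturbed system that lie close to one point, and closeness cannot be expressed
by equations over $\C$. Moreover, the given equations may define a non-reduced
scheme, with components of larger dimension elsewhere. We deal with this by
taking the difference of two Euler characteristics, in which everything away
from the point cancels. We then show that invariants which depend on the
scheme structure can be as hard as anything computable in parallel polynomial
time.

\medskip
\noindent\textbf{Related work.}

Chistov \cite{Chi99} computes local dimensions and multiplicities of points in
single exponential time, and Koiran \cite{Koi00} studies the hardness of local
dimension problems. Harris and Helmer \cite{HH20} compute multiplicities from
Segre classes, starting from the ideal of a variety. Rodriguez and Wang
\cite{RW20} recover another local invariant, the Euler obstruction, from global
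counts on linear sections through the point.

APS was placed in $\cl{PSPACE}$ in \cite{GSS19}. In 2026, Andrews, Garg and
Schost \cite{AGS26} showed that $\HN$ can be computed in polynomial time with
an oracle in the counting hierarchy $\cl{CH}$. After that, APS was placed in
$\cl{CH}$ \cite{AGOS26,AHPS26}. So was membership in an equidimensional
component \cite{AGOS26}, and hence local dimension. These are the best
previous bounds that we know for the two problems.

The length of an isolated root can be computed by Macaulay's method of inverse
systems \cite{Mac16}. For lower bounds, Mayr \cite{May97} showed that
homogeneous ideal membership is $\cl{PSPACE}$-complete, and B\"urgisser and
Lotz \cite{BL07} deduced that computing Hilbert polynomials is
$\cl{PSPACE}$-hard. These results concern Boolean inputs and ideals with many
generators. Koiran and Perifel \cite{KP09} reduced parallel polynomial time
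over $\C$ to zero tests of polynomials whose coefficients are computable in
polynomial space.

\medskip
\noindent\textbf{Contributions.}

We prove that multiplicities of points, intersection multiplicities, Samuel
multiplicities on varieties and Milnor numbers are all equivalent to $\HN$
(Theorem~\ref{thm:count}). This settles both parts of the problem of
B\"urgisser and Cucker. The reductions are deterministic. The varieties may be
given by arbitrary equations, and they need not be smooth, irreducible or
equidimensional. Local dimension and APS reduce to $\HN$ as well
(Proposition~\ref{prop:upper} and Corollary~\ref{cor:aps}). Thus any upper
bound for counting solutions passes to these problems, and the bound $\cl{CH}$
is one instance.

We then prove that the Tjurina number of an isolated singularity of a cubic
hypersurface is complete for $\cl{PAR}_\C$, and for $\cl{PSPACE}$ in the Turing
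model (Theorem~\ref{thm:par}). It follows that the Tjurina number does not
reduce to the Milnor number unless $\cl{CH}=\cl{PSPACE}$. For the length of an
isolated root in $n$ variables, the change of complexity occurs between $n$ and
$n+1$ equations.

\section{Preliminaries}

We use machines over $\C$ in the sense of \cite{BCSS98}. Polynomials are given
by division-free straight-line programs with complex constants, and integer
answers are written in binary. In the \emph{bit version} of a problem, all
constants and coordinates are rational and written in binary. We write
$\varphi\le\psi$ if $\varphi$ is computed in polynomial time by a deterministic
constant-free machine over $\C$ with oracle $\psi$, and the same holds for the
bit versions on a Turing machine. Two problems are \emph{equivalent} if each
reduces to the other.

The problem $\HN$ asks for the number of points, possibly $\infty$, of the zero
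set $V(f)\subset\C^n$ of a list $f$ of polynomials. With one new variable for
each gate, $V(f)$ becomes an isomorphic variety defined by quadratic equations.
So the encoding of $f$ does not matter for $\HN$. Its bit version is complete
for the class called $\cl{GCC}$ in \cite{BC06}.

For a variety $Z$, let $\OO_{Z,\xi}$ be its \emph{reduced} local ring at $\xi$.
Let $e(I;\OO_{Z,\xi})$ be the Samuel multiplicity of an ideal $I$ that is
primary to the maximal ideal $\m$, and put $\mult_\xi Z=e(\m;\OO_{Z,\xi})$. If
$\xi\notin Z$, put $\dim_\xi Z=-1$ and $\mult_\xi Z=0$. We write $\OO$ for
$\OO_{\C^n,\xi}$. The Euler characteristic $\chi$ is taken with compact
supports. It is additive, and on complex algebraic sets it agrees with the
usual one.

\begin{definition}
We consider the following problems.
\begin{itemize}
\item \pb{Euler}: compute $\chi(V(f))$.
\item \pb{Mult}: compute $\mult_\xi Z$ for $Z=V(f)$.
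\item \pb{Samuel}: compute $e((g);\OO_{Z,\xi})$, where $Z=V(f)$ and $\xi$ is an
isolated point of $V(f,g)$.
\item \pb{IntMult}: compute the intersection multiplicity $i(Z,Y;\xi)$ of
varieties $Z,Y\subset\C^n$, where $\xi$ is isolated in $Z\cap Y$ and
$\dim_\xi Z+\dim_\xi Y=n$.
\item \pb{Length}: compute $\dim_\C\OO/(f)$ at an isolated root $\xi$ of $f$.
\item \pb{Milnor} and \pb{Tjurina}: compute $\mu(F)=\dim_\C\OO/(\nabla F)$ and
$\tau(F)=\dim_\C\OO/(F,\nabla F)$ at an isolated critical point $\xi$ of a
polynomial $F$.
\end{itemize}
\end{definition}

Our upper bounds also test the conditions on the input. Our lower bounds hold
whatever the oracle answers when those conditions fail. After a translation we
may assume that $\xi=0$.

A function is in $\cl{FPAR}_\C$ if it has polynomial output size and is
computed by a uniform family of circuits of polynomial depth, with arithmetic
gates and zero tests. The corresponding decision class is $\cl{PAR}_\C$. We
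only consider functions whose values are bit strings. By keeping numerators and
denominators separately we may assume that the circuits have no divisions. A
superscript $0$ means that the only constants are $0$ and $\pm1$. The function
$\HN$ is in $\cl{FPAR}^0_\C$ (see \cite{BC06} and \cite[\S3.1]{BL07}), and so
is every function that reduces to it.

\begin{lemma}\label{lem:length}
The function $(f,\xi)\mapsto\dim_\C\OO/(f)\in\mathbb N\cup\{\infty\}$ is in
$\cl{FPAR}^0_\C$, and its bit version is computable in polynomial space.
\end{lemma}

\begin{proof}
Let $d\ge1$ bound the degrees and put $D=d^n$. A finite length is at most $D$,
by B\'ezout's inequality for $n$ generic combinations of the equations. In that
case $\m^D\subset(f)$. Put $\ell_t=\dim\OO/((f)+\m^t)$. By Nakayama's lemma the
length is finite if and only if $\ell_D=\ell_{D+1}$, and then it equals
$\ell_D$. Both numbers are coranks of Macaulay matrices of single exponential
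size. The entries are Taylor coefficients of $f$, which are found gate by gate
in polynomial depth. Ranks are computable in depth, and for rational matrices
in space, polylogarithmic in the size of the matrix \cite{Mul87}.
\end{proof}

The next lemma removes generic choices from our reductions. It is the method of
partial witness sequences \cite{Koi97,BC06}, in a form that suits our purpose.

\begin{lemma}\label{lem:generic}
Let $\varphi(a,c)$, with $a\in\C^p$ and $c\in\C^m$, be a function in
$\cl{FPAR}^0_\C$. For each $a$, the function $\varphi(a,\cdot)$ is constant on
a dense Zariski open set. In time polynomial in $p+m$ one can write down
straight-line programs for $c_0,\dots,c_{2p}\in\mathbb Z^m$ such that, for
every $a$, a majority of the values $\varphi(a,c_j)$ equal this generic value.
\end{lemma}

\begin{proof}
Let $s$ be the depth of the circuit. Once the outcomes of the tests are fixed,
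each gate computes an integer polynomial $P(X,C)$ whose degree and bit size are
$O(2^s)$. Run the circuit on $(a,C)$, with $C$ a vector of indeterminates. Call
$c$ \emph{bad} if the run on $(a,c)$ has different test outcomes. At a first
test where the runs differ we have $P(a,c)=0$ and $P(a,C)\ne0$. This proves the
first claim.

Suppose that $p+1$ vectors $c_j$ are bad, with polynomials $P_j$. Choose a
coefficient $Q_j(X)$ of $P_j$ with $Q_j(a)\ne0$. The tuple of these vectors
lies in
\[
W=\Bigl\{(c_j)_j:\ \exists a'\ \bigwedge_j
\bigl(P_j(a',c_j)=0,\ Q_j(a')\ne0\bigr)\Bigr\}.
\]
We have $\dim W\le p+(p+1)(m-1)<(p+1)m$. By effective quantifier elimination
\cite{FGM90}, $W$ has a quantifier-free description by integer polynomials of
degree and bit size at most $2^b$, where $b$ is a fixed polynomial in $p+m$.
Since $W$ is not dense, each of its points is a zero of a non-zero polynomial
in this description.

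Take as the coordinates of $c_0,\dots,c_{2p}$ the successive terms of the
sequence $\gamma_1=2^{2^{b+1}}$, $\gamma_{i+1}=\gamma_i^{2^{b+1}}$. By
Kronecker substitution and Cauchy's bound on roots, no such polynomial vanishes
there. So at most $p$ of the $c_j$ are bad.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $F$ have a critical point at $0$, and be given as a list of terms with
exponents in unary. In polynomial time one can compute a polynomial of degree
at most three with the same Milnor and Tjurina numbers at $0$.
\end{lemma}

\begin{proof}
Write a term of degree at least four as $cPQ$, with monomials $P,Q$ of degree
at least two. With new variables $a,b$, replace $F$ by $F-(a+cP)(b+Q)$. After a
change of coordinates this is $F-ab$, so $\mu$ and $\tau$ are unchanged. The
term $cPQ$ has been replaced by $-ab-aQ-cbP$. Hence the sum of
$\max(\deg-3,0)$ over all terms has dropped by one, and we repeat.
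\end{proof}

\section{Multiplicities and counting}

We give two formulas. The first expresses Euler characteristics by Milnor
numbers, and the second expresses multiplicities by Euler characteristics.

\subsection{Euler characteristics from Milnor numbers}

Let $h\ne0$ be a form of degree $d\ge2$ in $z_0,\dots,z_N$. Let
$\Gamma^\circ\subset\PP^N\times\PP^N$ be the graph of $p\mapsto[\nabla h(p)]$
over the set where $\nabla h\ne0$, and let $\Gamma$ be its closure. With
$H_1,H_2$ the two hyperplane classes, put
\[
\delta_i=\int_\Gamma H_1^{N-i}H_2^i,\qquad
P_h(T)=\sum_{i=0}^N\delta_iT^{N-i}.
\]
A theorem of Dimca and Papadima \cite[Theorem~1]{DP03}, in the form given in
\cite[Theorem~9]{Huh12}, states that
\begin{equation}\label{eq:dp}
\chi(\PP^N\setminus\{h=0\})=\sum_{i=0}^N(-1)^i\delta_i=(-1)^NP_h(-1).
\end{equation}
The following formula is of L\^e--Iomdin type; see \cite{Le80,Mel00} for
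related ones.

\begin{proposition}\label{prop:milnor}
Let $k>d$ and $g_A=\sum_{i,j}A_{ij}z_i^{k-1}z_j$. For a generic matrix $A$, the
polynomial $F=h+g_A$ has exactly $1+(k-d)P_h(k-1)$ critical points, and at the
origin
\[
\mu(F)=(k-1)^{N+1}-(k-d)P_h(k-1).
\]
\end{proposition}

\begin{proof}
For $p\ne0$ the linear map $A\mapsto\nabla g_A(p)$ is onto $\C^{N+1}$. Indeed,
if $p_i\ne0$, the gradients at $p$ of the $N+1$ forms $z_i^{k-1}z_j$ are
independent. Hence $\{(z,A):z\ne0,\ \nabla F(z)=0\}$ is cut out transversally.
By generic smoothness, for generic $A$ all non-zero critical points of $F$ are
non-degenerate.

Let $\mathcal A$ be the set of $A$ for which $\nabla g_A$ vanishes only at $0$.
It is Zariski open and contains the identity matrix. For $A\in\mathcal A$ the
system $\nabla F=0$ has no solution at infinity, so it has $(k-1)^{N+1}$
solutions counted with multiplicity. It remains to count the non-zero ones.

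A non-zero point $\lambda p$ is critical if and only if
$\nabla h(p)+\lambda^{k-d}\nabla g_A(p)=0$. So the line through $p$ carries
$k-d$ such points if
\[
\iota_A([p]):=([p],[\nabla g_A(p)])\in\Gamma^\circ,
\]
and none otherwise. The map $(A,[p])\mapsto\iota_A([p])$ is a submersion from
$\mathcal A\times\PP^N$ to $\PP^N\times\PP^N$. Therefore, for generic $A$, the
map $\iota_A$ is transversal to $\Gamma^\circ$ and misses
$\Gamma\setminus\Gamma^\circ$, which has dimension less than $N$. Now
$[\Gamma]=\sum_i\delta_iH_1^iH_2^{N-i}$, and $\iota_A$ pulls $H_1$ and $H_2$
back to $1$ and $k-1$ times the hyperplane class. So
$\iota_A^{-1}(\Gamma^\circ)$ has $P_h(k-1)$ points.
\end{proof}

The equivalence in the next corollary is due to B\"urgisser, Cucker and Lotz
\cite{BCL05}. The reduction to \pb{Milnor} is the part that we add.

\begin{corollary}\label{cor:euler}
\pb{Euler} is equivalent to $\HN$, and $\pb{Euler}\le\pb{Milnor}$.
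\end{corollary}

\begin{proof}
Let $V=V(f_1,\dots,f_r)\subset\C^n$, where we may assume $r\ge1$ and
$\deg f_j\le2$. The hypersurface $\sum_jy_jf_j(x)=1$ in $\C^{n+r}$ is a bundle
of affine spaces over $\C^n\setminus V$. Its complement therefore has Euler
characteristic $\chi(V)$. This complement is $\PP^N\setminus\{h=0\}$, with
$N=n+r$ and the quartic form
\[
h=x_0\Bigl(\sum_jy_j\,x_0^2f_j(x/x_0)-x_0^3\Bigr).
\]
By Proposition~\ref{prop:milnor} and Lemmas~\ref{lem:length}
and~\ref{lem:generic}, either oracle $\HN$ or \pb{Milnor} gives $P_h(k-1)$ for
$k=5,\dots,N+5$. We interpolate $P_h$ and apply \eqref{eq:dp}.

In particular $\pb{Euler}\in\cl{FPAR}^0_\C$. By Lemma~\ref{lem:generic}, the
oracle \pb{Euler} gives $\chi(V\cap L_k)$ for a generic affine subspace $L_k$
of codimension $k$. This number is zero for $k>\dim V$ and positive for
$k=\dim V$. So we can decide whether $V$ is finite, and in that case
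$\#V=\chi(V)$.
\end{proof}

\subsection{Multiplicities from Euler characteristics}

Let $Z\subset\C^n$ be locally closed, with closure $\overline Z$. Let
$\Phi:\C^n\to\C^M$ be a finite polynomial map with $\Phi^{-1}(0)=\{0\}$. For
$1\le k\le n$, a generic linear map $\Theta:\C^M\to\C^k$ and a generic
$c\in\C^k$, put
\[
\Delta_k(Z,\Phi)=\chi\bigl(Z\cap\{\Theta\Phi=c\}\bigr)
-\chi\bigl((Z\setminus\{0\})\cap\{\Theta\Phi=0\}\bigr).
\]
Both sets may be singular and of positive dimension.

\begin{proposition}\label{prop:local}
Let $m=\dim_0\overline Z$. Then $\Delta_k(Z,\Phi)=0$ for $k>m$. If $m\ge1$,
then
\[
\Delta_m(Z,\Phi)=e\bigl((\Phi_1,\dots,\Phi_M);\OO_{\overline Z,0}\bigr)>0.
\]
\end{proposition}

\begin{proof}
Put $\alpha(w)=\#(Z\cap\Phi^{-1}(w))$ for $w\in\C^M$, and extend $\alpha$ by
zero to $\PP^M$. This is a constructible function. For a semialgebraic set
$E\subset\PP^M$ write $\int_E\alpha=\sum_jj\,\chi(E\cap\alpha^{-1}(j))$. Let
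$L_c\subset\PP^M$ be the closure of $\{\Theta w=c\}$. Then
\[
\Delta_k(Z,\Phi)=\int_{L_c}\alpha-\int_{L_0\setminus\{0\}}\alpha .
\]
We fix a generic $\Theta$. The generic vector $c$ may then be taken as small as
we wish.

Choose an algebraic Whitney stratification of $\PP^M$ such that $\alpha$ is
constant on the strata and $\{0\}$ is a stratum. By Bertini's theorem, $L_0$ is
transversal to all other strata. Let $B$ be a small open ball around $0$. Its
boundary is transversal to the strata and to their intersections with $L_0$. So
the compact set $K=\PP^M\setminus B$ inherits a Whitney stratification to which
$L_0$ is transversal. The projection of $\{(w,c):w\in L_c\cap K\}$ to $\C^k$ is
thus a proper stratified submersion near $c=0$. By Thom's first isotopy lemma
\cite[Part~I, \S1.5]{GM88} it is trivial there, compatibly with the strata.
Hence $\int_{L_c\cap K}\alpha=\int_{L_0\cap K}\alpha$ for small $c$.

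The link of a point in a complex variety has Euler characteristic zero
\cite{Sul71}, and hence so does a small punctured neighbourhood. Since
$\alpha|_{L_0}$ is an integer combination of indicator functions of varieties,
its integral over $(L_0\cap B)\setminus\{0\}$ is zero. We conclude that
\begin{equation}\label{eq:loc}
\Delta_k(Z,\Phi)=\int_{L_c\cap B}\alpha .
\end{equation}

The map $\Phi$ is proper and $\Phi^{-1}(0)=\{0\}$, so $U=\Phi^{-1}(B)$ shrinks
to the origin with $B$. We may assume that $U$ meets only the components of
$\overline Z$ through $0$. If $k>m$, their images under $\Theta\Phi$ miss the
generic point $c$, and \eqref{eq:loc} is zero.

Let $k=m\ge1$. By \cite{NR54}, the $m$ generic combinations $\Theta\Phi$
generate a reduction of the ideal $(\Phi)$ of $\OO_{\overline Z,0}$. So they
define a finite germ $(\overline Z,0)\to(\C^m,0)$, and the two ideals have the
same multiplicity. Since $\overline Z$ is reduced, this multiplicity is the
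number of points of $\overline Z\cap U$ over a small generic $c$. These points
lie in $Z$, because $\dim_0(\overline Z\setminus Z)<m$. Their number is
therefore \eqref{eq:loc}.
\end{proof}

\begin{proposition}\label{prop:upper}
For $Z=V(f)\setminus V(f')$, computing $\dim_\xi\overline Z$ and
$\mult_\xi\overline Z$ reduces to $\HN$. Moreover, $\pb{Samuel}\le\HN$.
\end{proposition}

\begin{proof}
By additivity, Corollary~\ref{cor:euler} and Lemma~\ref{lem:generic}, the
oracle $\HN$ gives $\Delta_k(Z,\Phi)$ whenever $\Phi$ has a program of
polynomial size.

First let $\Phi$ be the identity. If some $\Delta_k$ is non-zero, then the
largest such $k$ is $\dim_0\overline Z$, and this $\Delta_k$ is
$\mult_0\overline Z$. Otherwise $0$ is either an isolated point of $Z$, of
multiplicity one, or lies outside $\overline Z$. We tell these cases apart by
testing whether $0\in Z$.

For \pb{Samuel}, the first part checks that $0$ is isolated in $V(f,g)$ and
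finds $m=\dim_0Z$. If $m=0$ the answer is $1$. Otherwise let $d$ bound the
degrees of $f$ and $g$, put $D=d^n$, and take
\[
\Phi=(g,\ x_1^D,\dots,x_n^D).
\]
This map is finite and vanishes only at $0$. Repeated squaring gives it a
program of polynomial size. As in Lemma~\ref{lem:length} we have
$\m^D\subset(f,g)\OO$, so $\Phi$ and $g$ generate the same ideal of
$\OO_{Z,0}$. The answer is $\Delta_m(Z,\Phi)$.
\end{proof}

We can now answer the question of B\"urgisser and Cucker.

\begin{theorem}\label{thm:count}
Each of \pb{Mult}, \pb{IntMult}, \pb{Samuel} and \pb{Milnor} is equivalent to
$\HN$, and so is \pb{Length} for $n$ equations in $n$ variables. Thus, under
Turing reductions, they are complete for $\cl{FP}_\C^{\#\cl{P}_\C}$, and their
bit versions are complete for $\cl{FP}^{\cl{GCC}}$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives the upper bound for \pb{Mult} and
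\pb{Samuel}. Samuel's formula \cite[Example~7.1.1 and \S8.2]{Ful98} reads
\[
i(Z,Y;0)=e\bigl((x_1-y_1,\dots,x_n-y_n);\ \OO_{Z\times Y,0}\bigr),
\]
so $\pb{IntMult}\le\pb{Samuel}$. The length of an isolated root of a square
system $g$ is the intersection multiplicity of the graph of $g$ with
$\C^n\times\{0\}$. \pb{Milnor} is the case $g=\nabla F$, and
$\HN\le\pb{Milnor}$ by Corollary~\ref{cor:euler}. It remains to reduce the
length $\ell$ of an isolated root $0$ of a square system $g$ to \pb{Mult}.

Take $D=d^n$ as before, so that $\m^D\subset(g)\OO$. Let $c$ lie outside the
closure of the set of critical values of $g:\C^n\to\C^n$, and consider the
scheme
\[
C=\{(x,t):\ g(x)=t^Dc\}.
\]
Its local ring $R$ at the origin is a complete intersection of dimension one,
and $R/(t)$ has length $\ell$. For small $t\ne0$ the point $t^Dc$ is a regular
value of $g$. Hence $R$ is generically reduced, and it is reduced because it is
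Cohen--Macaulay. In $R$ we have $x_i^D\in(t^D)$. So each $x_i$ is integral over
$(t)$, and $(t)$ is a reduction of the maximal ideal. Therefore
$\mult_0C=e((t);R)=\ell$. Lemma~\ref{lem:generic} removes the choice of $c$,
since $\pb{Mult}\in\cl{FPAR}^0_\C$ by the upper bound.
\end{proof}

The proof shows that \pb{Mult} is already hard for curve germs, and
\pb{IntMult} for a smooth variety and a linear space. By
Lemma~\ref{lem:cubic}, \pb{Milnor} is hard for cubic polynomials. In the bit
version, their coefficients are integers given by straight-line programs.

\begin{corollary}\label{cor:aps}
Given a variety $V=V(f)$, a polynomial map $\phi$ and a point $\eta$, deciding
whether $\eta\in\overline{\phi(V)}$ reduces to $\HN$. In particular, APS is in
$\cl{P}_\C^{\#\cl{P}_\C}$, and its bit version is in $\cl{P}^{\cl{GCC}}$.
\end{corollary}

\begin{proof}
After adding variables, $V$ is defined by quadratic equations and $\phi$ is
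linear. Clearing denominators then gives a short description of the locally
closed set
\[
Z=\{(u,t,y):\ t\ne0,\ u/t\in V,\ y=\phi(u/t)\}.
\]
If $(0,0,\eta)\in\overline Z$, then $\eta\in\overline{\phi(V)}$. Conversely,
for $x\in V$ the points $(tx,t,\phi(x))\in Z$ tend to $(0,0,\phi(x))$ as
$t\to0$. So $\overline Z$ contains $\{(0,0)\}\times\overline{\phi(V)}$. Apply
Proposition~\ref{prop:upper} at $(0,0,\eta)$.
\end{proof}

\begin{remark}
The corollary uses a counting oracle. It leaves open the question of
\cite{AHPS26} whether APS reduces to deciding solvability. Our argument also
needs characteristic zero, whereas the bound $\cl{CH}$ holds over finite fields
as well \cite{AGOS26}.
\end{remark}

\section{Tjurina numbers and parallel polynomial time}

Let $R_n=\C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. We encode parallel
computations in ideals of $R_n$, and then encode each such ideal in one
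hypersurface singularity.

\subsection{Exponential sums in an inverse system}

Fix a predicate $\beta(\sigma,j,w)\in\{0,1\}$ that is computable in polynomial
space. Here $\sigma$ is a bit string, and $j,w\in\{0,1\}^m$ with $m$ polynomial
in $|\sigma|$. Put
\[
P_{\sigma,j}(t)=\sum_{w\in\{0,1\}^m}\beta(\sigma,j,w)\,t_1^{w_1}\cdots t_m^{w_m}.
\]
The next proof adds complex weights to the classical simulation of Turing
machines by binomial ideals; see \cite{May97}.

\begin{lemma}\label{lem:machine}
From $\sigma$ and $t\in\C^m$ one can compute in polynomial time a monomial
$c_*$ and an ideal $I\subset R_n$ such that
\[
c_*\in I\iff P_{\sigma,j}(t)=0\ \text{ for all }j\in\{0,1\}^m .
\]
The monomial has positive degree, and $I$ is given by linear and quadratic
forms.
\end{lemma}

\begin{proof}
Take a deterministic one-tape machine for $\beta$ that uses the cells
$1,\dots,S$, with $S$ polynomial in $|\sigma|$. It starts in state $q^0$ on
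cell $1$, with $jw\sigma$ on the tape. If $\beta=0$, it halts in state
$q^{\rm rej}$. If $\beta=1$, it erases everything except $j$ and halts on cell
$1$ in state $q^{\rm acc}$. Halting states have no transitions.

We use a variable $x_{i,a}$ for each cell $i$ and symbol $a$, with $\square$
the blank. The \emph{control variables} are $u_1,\dots,u_{2m}$ and one variable
$q_i$ for each state $q$ and cell $i$. Put $u_{2m+1}=q^0_1$ and
$\theta=(1,\dots,1,t_1,\dots,t_m)\in\C^{2m}$. The ideal $I$ is generated by
\begin{align}
&u_ix_{i,\square}-u_{i+1}(x_{i,0}+\theta_ix_{i,1}) &&(1\le i\le2m),\label{r1}\\
&q_ix_{i,a}-q'_{i'}x_{i,a'} &&(1\le i,i'\le S),\label{r2}\\
&q^{\rm rej}_i &&(1\le i\le S),\label{r3}
\end{align}
where \eqref{r2} runs over the transitions $(q,i,a)\to(q',i',a')$.

A \emph{configuration} is a product of one control variable and one variable
$x_{i,a}$ for each $i$. Grade $R_n$ by $\mathbb Z^{S+1}$, counting the control
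variables and the variables of each cell separately. The configurations form a
basis of the part $E$ of degree $(1,\dots,1)$. The ideal $I$ is homogeneous, so
$I\cap E$ is spanned by the monomial multiples of \eqref{r1}--\eqref{r3} that
lie in $E$.

Let $c_*$ be the configuration with control variable $u_1$ and tape
$\square^{2m}\sigma$, padded with blanks. Let $c_j$ be the accepting
configuration with $j$ on the tape. Applying \eqref{r1}, and then following the
machine, gives
\begin{equation}\label{eq:nf}
c_*\equiv\sum_jP_{\sigma,j}(t)\,c_j\pmod I .
\end{equation}

We show that the $c_j$ are independent modulo $I$ by constructing dual
functionals $\Lambda_j$ on $E$. If the control variable of a configuration $c$
is a machine state, let $\Lambda_j(c)=1$ when the run from $c$ reaches $c_j$
within the $S$ cells, and $\Lambda_j(c)=0$ otherwise. For the control variable
$u_i$ we use descending induction on $i$. Put
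\[
\Lambda_j(u_ix_{i,\square}\,y)=\Lambda_j(u_{i+1}x_{i,0}\,y)
+\theta_i\Lambda_j(u_{i+1}x_{i,1}\,y),
\]
where $y$ describes the other cells, and put $\Lambda_j(c)=0$ if cell $i$ is
not blank. Then $\Lambda_j$ vanishes on the spanning set of $I\cap E$. Also
$\Lambda_j(c_{j'})$ is $1$ for $j'=j$ and $0$ otherwise. The lemma now follows
from \eqref{eq:nf}.
\end{proof}

Consider lists of integer polynomials that are described by strings $\sigma$.
We call them \emph{succinct} if the number of variables is polynomial in
$|\sigma|$, the length, degrees and bit sizes are at most
$2^{|\sigma|^{O(1)}}$, and each bit of each coefficient is computable in
polynomial space. A \emph{succinct test} asks whether all members of such a
list vanish at a given complex point $a$.

Lemma~\ref{lem:machine} applies to these tests. Expand the coefficients in
binary, and let $t$ consist of $-1$ and the numbers $2^{2^l}$ and $a_i^{2^l}$
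for polynomially many $l$. Then each term $\pm2^ba^\nu$ is a monomial $t^w$,
where $w$ lists the sign and the binary digits of $b$ and $\nu$.

The following is a variant of the transfer theorem of Koiran and Perifel
\cite{KP09}. We include a proof of the form that we need.

\begin{lemma}\label{lem:kp}
Every function in $\cl{FPAR}_\C$ with values in bit strings is computable over
$\C$ in polynomial time with succinct tests.
\end{lemma}

\begin{proof}
We use the following fact \cite{FGM90,Ren92}; see also \cite{KP09}. Given $r$
integer polynomials in $n$ variables, of degree at most $D$ and bit size at
most $L$, the points of $\C^n$ realize at most $(2rD)^{O(n)}$ zero patterns.
These patterns can be enumerated in work space polynomial in $n$ and
$\log(rDL)$. Note also that every $\cl{PSPACE}$ question is a succinct test, on
a constant polynomial.

Treat the constants of the circuit as further inputs, and let $a$ be the input.
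We may assume that the output bits are outcomes of tests. Let $\mathcal P_l$ be
the list of polynomials that enter the tests of depth $l$, when all earlier
tests are replaced by their outcomes on $a$. Let $i_l$ be the position of the
zero pattern of $a$ in the enumeration for $\mathcal P_l$. It has polynomially
many bits. The list $\mathcal P_l$ is succinct, described by the input size and
$i_1,\dots,i_{l-1}$. Indeed, we recompute bits when they are needed, and each
level of the circuit adds a fixed polynomial amount of space. So it is enough
to find $i_l$ from $i_1,\dots,i_{l-1}$.

We keep a short list of known facts of the form $P(a)=0$ or $P(a)\ne0$, with
$P\in\mathcal P_l$. Let $\mathcal S$ be the set of realizable patterns that
agree with these facts. Let $\mathcal P'$ consist of the $P\in\mathcal P_l$
that vanish in more than half of the patterns in $\mathcal S$, and let
$\mathcal P''$ be the rest. Both lists are succinct. So is the product of any
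interval of $\mathcal P''$, computed by a balanced tree of multiplications.

Test whether all of $\mathcal P'$ vanishes at $a$, and whether the product of
$\mathcal P''$ is non-zero at $a$. If both hold, we know the pattern of $a$,
and $\cl{PSPACE}$ questions give $i_l$. Otherwise, binary search with the same
tests finds a $P\in\mathcal P'$ with $P(a)\ne0$, or a $P\in\mathcal P''$ with
$P(a)=0$. Recording this fact removes at least half of $\mathcal S$. The
pattern of $a$ stays in $\mathcal S$, so the number of rounds is polynomial.
\end{proof}

\subsection{From ideals to hypersurface singularities}

Let $I\subset R_n$ be generated by forms $g_1,\dots,g_r$ of positive degrees,
with $r\ge1$. With new variables $y_1,\dots,y_r$ and $v_1,v_2,v_3$, put
\[
G=\sum_{j=1}^rg_j(x)\prod_{i\ne j}y_i,\qquad
F_I=\sum_{i=1}^nx_i^3+\sum_{j=1}^ry_j^3+v_1^3+v_2^3+v_3^3+v_1v_2v_3\,G .
\]

\begin{proposition}\label{prop:tjurina}
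The origin is an isolated critical point of $F_I$, and
\[
\mu(F_I)=2^{n+r+3},\qquad \tau(F_I)=2^{n+r+3}-2\dim_\C I .
\]
\end{proposition}

\begin{proof}
Write $z=(x,y)$, $\omega=v_1v_2v_3$ and $M=\OO/(\nabla F_I)$. Since $G(0)=0$,
each partial derivative is three times the square of a variable, plus terms of
order at least three. The squares form a regular sequence. So the squarefree
monomials are a basis of $M$, which gives $\mu$.

In $M$ we have $3v_1^2=-v_2v_3G$, and the two symmetric relations. Hence
\[
v_1\omega=-\tfrac13G\,v_2^2v_3^2=-\tfrac1{27}G^3\,v_1\omega .
\]
As $1+G^3/27$ is a unit, $v_1\omega=0$. Likewise $v_2\omega=v_3\omega=0$. It
follows that $\omega^2=0$ and $3z_i^2\omega=-\omega^2\partial_iG=0$. Thus
$\omega M$ is a cyclic module over $R'=\C[z]/(z_1^2,\dots,z_{n+r}^2)$. It is
free of rank one, since the products of $\omega$ with the squarefree monomials
in $z$ belong to the basis of $M$.

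Euler's identity gives $3F_I=-\omega G'$ in $M$, where
\[
G'=\sum_iz_i\partial_iG=\sum_j\kappa_jg_j\prod_{i\ne j}y_i,
\qquad\kappa_j=\deg g_j+r-1>0 .
\]
Therefore $\mu-\tau=\dim F_IM=\dim G'R'$.

In $R'$ we have $y_jG'=\kappa_jg_j\,y_1\cdots y_r$ and $y_iy_jG'=0$ for all
$i,j$. Separating the degrees in $y$, we obtain
\[
G'R'=G'R_n\ \oplus\ y_1\cdots y_r\,I .
\]
The first summand is isomorphic to $R_n/\operatorname{Ann}(I)$. The coefficient
of $x_1\cdots x_n$ in a product is a perfect pairing on $R_n$, and
$\operatorname{Ann}(I)$ is the orthogonal space of $I$. So both summands have
dimension $\dim I$.
\end{proof}

\begin{theorem}\label{thm:par}
\pb{Tjurina} and \pb{Length} are in $\cl{FPAR}^0_\C$. Every function in
$\cl{FPAR}_\C$ with values in bit strings is computable over $\C$ in polynomial
time with an oracle for the Tjurina numbers of cubic polynomials. In
particular,
\[
\cl{P}_\C^{\pb{Tjurina}}=\cl{P}_\C^{\pb{Length}}=\cl{PAR}_\C .
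\]
The bit versions are computable in polynomial space and are
$\cl{PSPACE}$-hard, already for cubic polynomials with integer coefficients
written in binary. For \pb{Length}, hardness holds with $n+1$ equations in $n$
variables.
\end{theorem}

\begin{proof}
The upper bounds are Lemma~\ref{lem:length}. By Lemma~\ref{lem:kp} it suffices
to carry out succinct tests. Lemma~\ref{lem:machine} turns such a test into the
question whether $c_*\in I$, that is, whether $I$ and $I+(c_*)$ have the same
dimension. By Proposition~\ref{prop:tjurina}, two Tjurina numbers decide this.
The two polynomials have polynomially many terms and polynomial degree, so
Lemma~\ref{lem:cubic} replaces them by cubics.

For a $\cl{PSPACE}$ question we take $m=0$ in Lemma~\ref{lem:machine}. Then all
coefficients are small integers, and the reduction runs on a Turing machine.
Finally, $\tau(F)$ is the length of the system $(F,\nabla F)$, which has one
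more equation than variables.
\end{proof}

\begin{corollary}
If the bit version of \pb{Tjurina} reduces in polynomial time to that of any
problem in Theorem~\ref{thm:count}, then $\cl{PSPACE}=\cl{CH}$ and the counting
hierarchy collapses.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:count} and~\ref{thm:par} we would have
$\cl{PSPACE}\subset\cl{P}^{\cl{GCC}}$. By \cite{AGS26}, this class lies in a
fixed level of $\cl{CH}$.
\end{proof}

\section{Examples}

\subsection{A larger component away from the point}

Let $Z\subset\C^3$ be the union of the cusp $\{y^2=x^3,\ z=0\}$ and the plane
$\{z=1\}$, and let $\Phi$ be the identity. A generic line meets $Z$ once, and a
generic line through the origin meets $Z\setminus\{0\}$ once. So $\Delta_2=0$,
although $\dim Z=2$. A generic plane meets $Z$ in a line and three points. A
generic plane through the origin meets $Z\setminus\{0\}$ in a line and one
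point. Hence $\Delta_1=4-2=2$, which is the multiplicity of the cusp.

\subsection{A second multiple root}

Let $Z=\C$ and $g=x^2(x-1)^3$. The equation $g=c$ has five solutions, and $g=0$
has one non-zero solution. The difference is $4$, because the triple root also
contributes. Now take $\Phi=(g,x^5)$, as in Proposition~\ref{prop:upper}. A
generic combination $\Theta\Phi$ has three distinct non-zero roots. So
$\Delta_1=5-3=2$, the multiplicity of $g$ at $0$.

\subsection{Milnor and Tjurina numbers}

The gradient map of $h=z_0z_1z_2$ is the standard quadratic transformation, so
$P_h(T)=(T+1)^2$. Formula \eqref{eq:dp} gives $\chi((\C^*)^2)=0$.
Proposition~\ref{prop:milnor} gives $\mu=(k-1)^3-(k-3)k^2=3k-1$, the Milnor
number of the singularity $T_{k,k,k}$.

For $n=r=1$ and $I=(x)$, we have
\[
F_I=x^3+y^3+v_1^3+v_2^3+v_3^3+xv_1v_2v_3 .
\]
In its Milnor algebra, $F_I$ generates the ideal spanned by $xv_1v_2v_3$ and
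$xyv_1v_2v_3$. Thus $\mu=32$ and $\tau=30$.

\end{document}
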